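# Order-filtral pretoposes and actions of compact groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marquès and Reggio characterised the category of compact ordered spaces as the only non-degenerate poset-enriched pretopos that has enough order-filtral objects and is generated by its terminal object. We remove the requirement that the generator be terminal. If the generator is only assumed to have trivial order, the categories satisfying the axioms are exactly the categories of continuous actions of a compact Hausdorff group on compact ordered spaces. For an arbitrary generator, such a category of actions embeds coreflectively. For a set of generators, one further axiom characterises the actions of compact Hausdorff groupoids. The same proofs extend the Marra–Reggio characterisation of compact Hausdorff spaces.

## 1. Introduction

Let $\mathbf{KH}$ be the category of compact Hausdorff spaces, and $\mathbf{KOrd}$ the poset-enriched category of Nachbin's compact ordered spaces. Pretoposes and filtrality are recalled in §2.

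A *generating family* is a set of objects such that every small family of its members (repetitions allowed) has a coproduct, and every object is covered by such a coproduct. An object $G$ is a *generator* if $\{G\}$ is a generating family. This is called a "discrete generator" in [6].

### Previous results

The best known characterisation of $\mathbf{KOrd}$ is the following.

**Theorem (Marquès–Reggio [6]).** *A poset-enriched category is equivalent to $\mathbf{KOrd}$ if and only if it is a non-degenerate pretopos, it has enough order-filtral objects, and its terminal object $1$ is a generator.*

Marra and Reggio [7] had proved the corresponding theorem for ordinary categories, $\mathbf{KH}$ and filtral objects. Borlido, Karazeris, Reggio and Tsamis [1] studied ordinary filtral pretoposes constructively and without points. They obtained a functor to compact Hausdorff locales, which is an embedding under additional hypotheses.

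These results do not describe what the axioms allow when some other object generates. For example, on the category of compact Hausdorff spaces with an action of a non-trivial compact group, the functor of [1] is the orbit space, and it is not faithful.

### New results

An object $X$ of $\mathcal C$ is *trivially ordered* if all the posets $\mathcal C(Y,X)$ are discrete. The terminal object is always trivially ordered. Compact groups are assumed Hausdorff, and a *compact groupoid* is a topological groupoid $\mathbb G$ whose spaces of objects and arrows are compact Hausdorff. We write $\mathbf{KOrd}^{\mathbb G}$ for the category of continuous monotone actions of $\mathbb G$ on compact ordered spaces (§3).

**Theorem A.** *For a poset-enriched category $\mathcal C$, the following are equivalent.*

- (a) *$\mathcal C\simeq\mathbf{KOrd}^\Gamma$ for a compact group $\Gamma$.*
- (b) *$\mathcal C$ is a non-degenerate pretopos with enough order-filtral objects and a trivially ordered generator.*
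- (c) *$\mathcal C$ is a non-degenerate pretopos with enough filtral objects and a generator.*

*The topological group $\Gamma$ is unique up to isomorphism. It is trivial if and only if $1$ is projective, and this holds if $1$ is a generator.*

The Marquès–Reggio theorem is the case where the generator in (b) is $1$. Theorem A assumes no fibre functor and no projective generator, and it produces every compact group, not only the profinite ones.

With no condition at all on the generator, we still get a structure theorem.

**Theorem B.** *Let $\mathcal C$ be a non-degenerate poset-enriched pretopos with enough order-filtral objects and a generator. There are a compact group $\Gamma$ and a coherent functor $F\colon\mathcal C\to\mathbf{KOrd}^\Gamma$ that has a fully faithful left adjoint and induces isomorphisms on all lattices of upward subobjects. It is an equivalence if and only if $\mathcal C$ has a trivially ordered generator.*

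For families of generators we need one more axiom. An *atom* is an object with exactly two subobjects.

> **(P)** Every atom that is a subobject of a projective object is projective.

**Theorem C.** *For a poset-enriched category $\mathcal C$, the following are equivalent.*

- (a) *$\mathcal C\simeq\mathbf{KOrd}^{\mathbb G}$ for a compact groupoid $\mathbb G$.*
- (b) *$\mathcal C$ is a pretopos satisfying (P), with enough order-filtral objects and a generating family of trivially ordered objects.*
- (c) *$\mathcal C$ is a pretopos satisfying (P), with enough filtral objects and a generating family.*

*The groupoid is unique up to Morita equivalence. Moreover, $\mathcal C\simeq\mathbf{KOrd}/K$ for a compact Hausdorff space $K$ if and only if $\mathcal C$ is a pretopos with enough order-filtral objects and a generating family of subobjects of $1$.*

**Theorem D.** *Theorems A and C hold for ordinary categories and ordinary pretoposes, with $\mathbf{KH}$ in place of $\mathbf{KOrd}$. In particular, the non-degenerate ordinary pretoposes with enough filtral objects and a generator are, up to equivalence, exactly the categories $\mathbf{KH}^\Gamma$ for compact groups $\Gamma$.*

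In §7 we show that "trivially ordered" cannot be removed from Theorem A(b), and that (P) cannot be removed from Theorem C.

### Method and credit

When $1$ is a generator, it is easily seen to be projective, and [6] starts from this fact. Here the projective objects must be constructed. Compactness of coproducts gives non-empty cones over inverse systems (Lemma 4.2), and a cardinality argument then gives projective atoms (Lemma 4.3). The group is the automorphism group of a projective atom $P$, topologised as the space of atoms of $P\times P$.

Lemma 4.1 adapts an argument of [6, §4]. Reading a compact Hausdorff topology off a subobject lattice follows [7] and [1]. The groupoid construction is modelled on the Galois theories of Grothendieck [2] and Joyal–Tierney [5]. Projective atoms are analogous to the universal existentially closed models used by Hrushovski [3]. We do not use the main theorems of any of these works.

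## 2. Background

Categories are locally small and poset-enriched, and limits, colimits and adjunctions are enriched. Composition is written from right to left. We use the axiom of choice freely.

We recall the definitions of [6, §3]. Suppose $\mathcal C$ has finite weighted limits. The *lax kernel* of $f\colon X\to Y$ is
$$\operatorname{lker}f=\{(x,x')\in X\times X: fx\le fx'\},$$
and $[\le_X]=\operatorname{lker}(\mathrm{id}_X)$. The map $f$ is an *embedding* if $\operatorname{lker}f=[\le_X]$. *Subobjects* are embeddings up to isomorphism. A *surjection*, or *cover*, is a map that factors through no proper subobject of its codomain.

The category is *coherent* if every map is a surjection followed by an embedding, finite joins of subobjects exist, and surjections and finite joins are stable under pullback. A *coherent functor* preserves finite weighted limits, surjections and finite joins. A *congruence* on $X$ is a transitive relation containing $[\le_X]$.

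A *pretopos* is a coherent category in which every congruence $R$ on an object $X$ is the lax kernel of a surjection $X\to X/R$, and any two objects have a disjoint union. The latter is an object covered by embedded copies of the two objects that are mutually incomparable.

We use the following facts about pretoposes from [6, §3].

- **(F1)** Each $\operatorname{Sub}(X)$ is a distributive lattice. Its least element is a strict initial object $0$, called *empty*. Direct image $f[-]$ is left adjoint to $f^{-1}$. Split monomorphisms are embeddings, and surjective embeddings are isomorphisms.
- **(F2)** If $q\colon X\to Q$ is a surjection, composition with $q$ identifies the poset $\mathcal C(Q,Y)$ with $\{f\in\mathcal C(X,Y):\operatorname{lker}q\subseteq\operatorname{lker}f\}$.
- **(F3)** Disjoint unions are coproducts. Hence the summands of a binary coproduct are complementary subobjects, both upward closed.

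A pretopos is *non-degenerate* if $0\not\cong1$. An object $P$ is *projective* if $\mathcal C(P,-)$ preserves surjections, or equivalently if every surjection onto $P$ splits. Coproducts of projectives are projective.

For $Y\subseteq X$ put ${\uparrow}Y=\{x:\exists y\in Y,\ y\le x\}$, and call $Y$ *upward* if $Y={\uparrow}Y$. Let $\operatorname{Up}(X)$ be the lattice of upward subobjects, and $\operatorname{CU}(X)$ the sublattice of those that are complemented in $\operatorname{Sub}(X)$. Both classes are stable under inverse images. Every subobject of a trivially ordered object is upward.

An object $Z$ is *order-filtral* if
$$U\mapsto\{V\in\operatorname{CU}(Z):U\subseteq V\}$$
is an isomorphism from $\operatorname{Up}(Z)$ to the poset of non-empty filters of $\operatorname{CU}(Z)$ under reverse inclusion. It is *filtral* if the same holds for $\operatorname{Sub}(Z)$ and its lattice of complemented elements. Having *enough* objects of some kind means that every object is covered by one.

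We need only a common weakening of these notions. Call $Z$ *weakly filtral* if it satisfies:

- **(W1)** Every codirected family of non-empty members of $\operatorname{CU}(Z)$ has a non-empty lower bound in $\operatorname{Sub}(Z)$.
- **(W2)** If $U\in\operatorname{Up}(Z)$, $Y\in\operatorname{Sub}(Z)$ and $Y\not\subseteq U$, there is a complemented $V\supseteq U$ with $Y\not\subseteq V$.

Order-filtral objects are weakly filtral. Indeed, the family in (W1) generates a proper filter, which corresponds to a non-empty lower bound. In (W2) we have ${\uparrow}Y\not\subseteq U$, so some $V\in\operatorname{CU}(Z)$ contains $U$ but not ${\uparrow}Y$, and hence not $Y$. In the same way, filtral objects are weakly filtral, and they satisfy (W2) for every $U\in\operatorname{Sub}(Z)$.

**The ordinary case.** Give an ordinary pretopos discrete hom-posets. It is then coherent, has disjoint unions and satisfies (F1)–(F3); see [4, A1.3–A1.4]. The only difference is that "congruence" must mean "equivalence relation". With this convention, §§3–6 treat both cases at once. We write $\mathbf K$ for $\mathbf{KOrd}$ in the enriched case and for $\mathbf{KH}$ in the ordinary case, where all orders are equality.

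## 3. Actions of compact groupoids

Let $\mathbb G$ be a compact groupoid, with domain and codomain maps $d,c\colon\mathbb G_1\to\mathbb G_0$. An object of $\mathbf K^{\mathbb G}$ is a space $E\in\mathbf K$ together with:

- a continuous map $p\colon E\to\mathbb G_0$ such that comparable points lie in the same fibre $E_o=p^{-1}(o)$;
- a continuous right action $(e,g)\mapsto eg$, defined when $p(e)=c(g)$, which satisfies $p(eg)=d(g)$ and is monotone in $e$.

Morphisms are the continuous monotone equivariant maps over $\mathbb G_0$, ordered pointwise.

Given a family $(o_s)_{s\in S}$ in $\mathbb G_0$, let $\bar o\colon\beta S\to\mathbb G_0$ be its continuous extension to the Stone–Čech compactification. Put
$$T(o_s)_{s\in S}=\{(u,g)\in\beta S\times\mathbb G_1:c(g)=\bar o(u)\},$$
with trivial order, $p(u,g)=d(g)$ and $(u,g)h=(u,gh)$. For a single point $o$, this object is $T_o=c^{-1}(o)$.

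**Proposition 3.1.**

1. *$\mathbf K^{\mathbb G}$ is a pretopos. Its subobjects are the closed invariant subsets, its surjections are the surjective morphisms, and its atoms are the objects with exactly one orbit. Every object is the join of its atoms.*
2. *For $T=T(o_s)_{s\in S}$, evaluation at the points $(s,\mathrm{id}_{o_s})$ is an order-isomorphism $\mathbf K^{\mathbb G}(T,E)\cong\prod_sE_{o_s}$.*
3. *The $T_o$ form a generating family of trivially ordered projective objects. There are enough filtral and enough order-filtral objects, and (P) holds.*

*Proof.* (1) The terminal object is $\mathbb G_0$, and products are fibre products over $\mathbb G_0$. The other finite weighted limits are closed subspaces of finite products. A morphism factors through its set-theoretic image, which is closed and invariant, and a bijective order-reflecting morphism is invertible. This identifies the subobjects and surjections. Finite joins are unions, so the category is coherent. Disjoint unions are the usual ones.

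A congruence on $E$ is a closed invariant preorder $R\subseteq E\times_{\mathbb G_0}E$ containing the order. The space $E'=E/(R\cap R^{\mathrm{op}})$ is compact Hausdorff, and the image of $R$ is a closed partial order on it. The action descends to $E'$. It is continuous because $E\times_{\mathbb G_0}\mathbb G_1\to E'\times_{\mathbb G_0}\mathbb G_1$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. The lax kernel of $E\to E'$ is $R$.

Finally, orbits are compact and so closed. This gives the statements about atoms.

(2) The formula $\varphi(u,g)=\sigma(u)g$ identifies morphisms $\varphi\colon T\to E$ with continuous maps $\sigma\colon\beta S\to E$ such that $p\sigma=\bar o$. These correspond to families in $\prod_sE_{o_s}$. The correspondence reflects the order because $S$ is dense in $\beta S$ and the order of $E$ is closed.

(3) By (2), $T_o$ is projective, $T$ is the coproduct of the $T_{o_s}$, and every object is covered by such a $T$.

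The projection $T\to\beta S$ is a closed continuous surjection whose fibres are the orbits. So $\operatorname{Sub}(T)=\operatorname{Up}(T)$ is the lattice of closed subsets of the Stone space $\beta S$. Hence $T$ is both filtral and order-filtral.

The atoms of $T$ are copies of the $T_{\bar o(u)}$, which are projective. Every projective object is a retract of some $T$, and so embeds in it. This proves (P). ∎

## 4. Atoms

*In §§4–5, $\mathcal C$ is a pretopos with a generating family $\mathcal S$ and enough weakly filtral objects.*

Every map from a non-empty object to an atom is a surjection. The image of an atom under any map is an atom. We write $\operatorname{At}(X)$ for the set of subobjects of $X$ that are atoms.

**Lemma 4.1.**

1. *Let $Y,Y'\subseteq X$. If every map from a member of $\mathcal S$ to $X$ that factors through $Y$ also factors through $Y'$, then $Y\subseteq Y'$.*
2. *Each $\operatorname{Sub}(X)$ is a small complete lattice.*
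3. *$\mathcal C$ has small coproducts.*
4. *There is only a set of atoms up to isomorphism.*

*Proof.* (1) Cover $Y$ by a coproduct of members of $\mathcal S$. The resulting map to $X$ factors through $Y'$, and hence so does its image $Y$.

(2) Smallness follows from (1). To obtain the join of subobjects $Y_j$, take all maps from members of $\mathcal S$ to $X$ that factor through some $Y_j$. The image of the induced map from their coproduct is the join, by (1).

(3) Given objects $X_i$, choose covers $q_i\colon H_i\to X_i$ by coproducts of members of $\mathcal S$. Then $H=\coprod_iH_i$ exists. Meets of congruences are congruences, so there is a least congruence $R$ on $H$ containing the images of all the $\operatorname{lker}q_i$. By (F2), $H/R$ is the coproduct of the $X_i$.

(4) By (1), every atom receives a map from a non-empty $G\in\mathcal S$. This map is a surjection. By (F2), its lax kernel in $\operatorname{Sub}(G\times G)$ determines the atom. ∎

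**Lemma 4.2.** *Every inverse system of non-empty objects, indexed by a directed set, has a cone with non-empty vertex. Consequently, every codirected family of non-empty subobjects has non-empty meet, and every non-empty object contains an atom.*

*Proof.* Let the system be $t_{ji}\colon X_j\to X_i$, for $j\ge i$. Put
$$X=\coprod_jX_j,\qquad X^i=\coprod_{j\ge i}X_j.$$
By (F3), the $X^i$ form a codirected family of non-empty members of $\operatorname{CU}(X)$.

Choose a cover $f\colon Z\to X$ with $Z$ weakly filtral. By (W1), the subobjects $f^{-1}X^i$ have a non-empty lower bound. Its image $Y$ is non-empty and lies in every $X^i$.

Let $r_i\colon X^i\to X_i$ have components $t_{ji}$. For $k\ge i$, the restriction of $r_i$ to $X^k$ is $t_{ki}r_k$, as one checks on each summand. So the restrictions of the $r_i$ to $Y$ form a cone.

For a codirected family of subobjects, the image of such a cone is a non-empty lower bound. Zorn's lemma then gives atoms. ∎

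**Lemma 4.3.** *An atom $P$ is projective if and only if every map from an atom to $P$ is invertible. Every atom is covered by a projective atom.*

*Proof.* Let $P$ be projective. A map $Q\to P$ from an atom is a surjection, so it has a section. The section is a surjective embedding, hence invertible. Conversely, assume the condition and let $X\to P$ be a surjection. Then $X$ contains an atom, which maps isomorphically to $P$. So the surjection splits.

Now suppose that some atom $A$ is not covered by a projective atom. By Lemma 4.1, there is an infinite cardinal $\lambda$ greater than $|\operatorname{Sub}(A'\times A')|$ for every atom $A'$. We construct an inverse system of atoms $(A_\alpha)_{\alpha\le\lambda}$ with $A_0=A$.

Each $A_\alpha$ covers $A$, so it is not projective. We can therefore choose a non-invertible map of atoms $A_{\alpha+1}\to A_\alpha$. At a limit stage, Lemma 4.2 gives a cone with non-empty vertex over the system built so far, and we restrict it to an atom of the vertex.

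The lax kernels of the surjections $A_\lambda\to A_\alpha$, for $\alpha<\lambda$, form a decreasing chain in $\operatorname{Sub}(A_\lambda\times A_\lambda)$. If two consecutive ones were equal, (F2) would make $A_{\alpha+1}\to A_\alpha$ invertible. So the chain has $\lambda$ distinct members, a contradiction. ∎

**Lemma 4.4.** *Let $P,Q$ be projective atoms and $A$ an atom.*

1. *For any $x\colon P\to A$ and $y\colon Q\to A$, there is an isomorphism $g\colon Q\to P$ with $y=xg$.*
2. *The poset $\mathcal C(P,A)$ is discrete.*
3. *If $a,b\in\operatorname{At}(X)$ satisfy $a\subseteq{\uparrow}b$ and $b\subseteq{\uparrow}a$, then $a=b$.*

*Proof.* (1) Lift $y$ along the surjection $x$. The lift is invertible by Lemma 4.3.

(2) We may assume that $\mathcal C(P,A)$ is non-empty. Let $(x_i)$ be a non-empty chain in it. The subobjects
$$\{(z,w)\in P\times A:x_i(z)\le w\}$$
are non-empty and form a chain, so their meet contains an atom. This atom projects isomorphically onto $P$. It is therefore the graph of a map $y\colon P\to A$, and $x_i\le y$ for all $i$.

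By Zorn's lemma, $\mathcal C(P,A)$ has a maximal element. By (1), $\operatorname{Aut}(P)$ acts transitively on this poset by order-automorphisms. Hence every element is maximal.

(3) Choose a projective atom $P$ and a map $x\colon P\to X$ with image $a$. The subobject ${\uparrow}b$ is covered by $\{(z,w)\in b\times X:z\le w\}$. So projectivity gives $y\le x$ with image $b$. In the same way there is $x'\le y$ with image $a$. By (2), $x'=x$. Thus $x=y$ and $a=b$. ∎

Call $\mathcal C$ *atomistic* if every object is the join of its atoms. Equivalently, $\operatorname{At}(Y)\subseteq\operatorname{At}(Y')$ implies $Y\subseteq Y'$ for all subobjects $Y,Y'$ of any object.

**Lemma 4.5.**

1. *If $Y\in\operatorname{Sub}(X)$, $U\in\operatorname{Up}(X)$ and $\operatorname{At}(Y)\subseteq\operatorname{At}(U)$, then $Y\subseteq U$.*
2. *If $\mathcal C$ has enough filtral objects, or a generating family of trivially ordered objects, then $\mathcal C$ is atomistic.*

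*Proof.* (1) Suppose $Y\not\subseteq U$, and let $f\colon Z\to X$ be a weakly filtral cover. Then $f^{-1}Y\not\subseteq f^{-1}U$. By (W2), there is a complemented $V\supseteq f^{-1}U$ such that $f^{-1}Y\wedge\neg V$ is non-empty. If $a$ is an atom of this meet, then $f[a]$ is an atom contained in $Y$ and not in $U$.

(2) If there are enough filtral objects, the proof of (1) works for every subobject $U$.

In the other case, let $X'$ be the join of the atoms of $X$. Let $g\colon G\to X$ be a map from a member of the trivially ordered generating family. Then $g^{-1}X'$ is upward and contains every atom of $G$, so it equals $G$ by (1). Lemma 4.1(1) gives $X'=X$. ∎

**Lemma 4.6.** *The sets $\operatorname{At}(Y)$, for $Y\subseteq X$, are the closed sets of a compact Hausdorff topology on $\operatorname{At}(X)$. For $f\colon X\to X'$, the map $\operatorname{At}(f)\colon a\mapsto f[a]$ is continuous, and it is surjective if $f$ is a surjection.*

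*Proof.* The assignment $Y\mapsto\operatorname{At}(Y)$ preserves all meets and, by distributivity, finite joins. So it defines a topology. Points are closed, and Lemma 4.2 gives compactness. We have
$$\operatorname{At}(f)^{-1}(\operatorname{At}Y')=\operatorname{At}(f^{-1}Y'),\qquad \operatorname{At}(f)(\operatorname{At}Y)=\operatorname{At}(f[Y]).$$
For the second equality, note that if $b$ is an atom of $f[Y]$, then $Y\wedge f^{-1}b$ is non-empty and so contains an atom. Thus $\operatorname{At}(f)$ is continuous and closed, and it is surjective when $f$ is.

Let $Z$ be weakly filtral, and let $a\ne b$ be atoms of $Z$. By Lemma 4.4(3), we may assume $b\not\subseteq{\uparrow}a$. By (W2), some complemented $V$ contains $a$ but not $b$. Since $\operatorname{At}(V)$ is clopen, $\operatorname{At}(Z)$ is Hausdorff.

Every $\operatorname{At}(X)$ is a closed continuous image of such a compact Hausdorff space $\operatorname{At}(Z)$. Closed continuous images of normal spaces are normal. Since its points are closed, $\operatorname{At}(X)$ is Hausdorff. ∎

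## 5. The fibre functor

Call an object *principal* if all its atoms are projective. Fix a principal object $B$, and put
$$\mathbb G_0=\operatorname{At}(B),\qquad \mathbb G_1=\operatorname{At}(B\times B),\qquad FX=\operatorname{At}(B\times X).$$
These are compact Hausdorff spaces. The first projection gives a continuous map $p\colon FX\to\mathbb G_0$.

An atom of $B\times X$ projects onto an atom $P$ of $B$, and this projection is invertible by Lemma 4.3. So the atom is the graph of a unique map $x\colon P\to X$. Conversely, every such graph is an atom. Hence
$$FX=\{(P,x):P\in\operatorname{At}(B),\ x\in\mathcal C(P,X)\}.$$
We order $FX$ fibrewise by the orders of the posets $\mathcal C(P,X)$. The continuous map $Ff=\operatorname{At}(B\times f)$ sends $(P,x)$ to $(P,fx)$.

A map $P\to B$ from an atom is an isomorphism onto its image, again by Lemma 4.3. So $\mathbb G_1=FB$ is the set of isomorphisms between atoms of $B$. These form a groupoid $\mathbb G=\mathbb G(B)$, which acts on $FX$ by
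$$(Q,x)\,g=(P,xg)\qquad\text{for }g\colon P\to Q.$$

**Proposition 5.1.** *$\mathbb G$ is a compact groupoid, and $F$ is a coherent functor $\mathcal C\to\mathbf K^{\mathbb G}$.*

*Proof.* The domain, codomain, identity and inversion maps arise by applying $\operatorname{At}$ to the two projections, the diagonal and the swap. So they are continuous.

An atom of $B\times B\times X$ is the graph of a pair $(g\colon P\to Q,\ y\colon P\to X)$. Its images under the projections $\pi_{23}$, $\pi_{12}$ and $\pi_{13}$ are $(Q,yg^{-1})$, $g$ and $(P,y)$. Therefore
$$(\operatorname{At}\pi_{23},\operatorname{At}\pi_{12})\colon\operatorname{At}(B\times B\times X)\longrightarrow\{(e,g)\in FX\times\mathbb G_1:p(e)=c(g)\}$$
is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. The action is its inverse followed by $\operatorname{At}\pi_{13}$, so the action is continuous. The case $X=B$ shows that composition in $\mathbb G$ is continuous.

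The order of $FX$ is the image of the compact space $F[\le_X]$ in $FX\times FX$, so it is closed. Since composition in $\mathcal C$ is monotone, $F$ is a poset-enriched functor to $\mathbf K^{\mathbb G}$.

On the fibre over $P$, the functor $F$ is $\mathcal C(P,-)$. So the comparison map for a finite weighted limit is continuous and is an order-isomorphism on each fibre. It is therefore invertible. Surjections are preserved because each $P$ is projective. Finite joins are preserved because the image of a map $P\to X$ is an atom of the distributive lattice $\operatorname{Sub}(X)$. ∎

In particular, $F$ preserves images, lax kernels, upward closures, and composites and converses of relations.

*For the rest of this section, assume that $B\to1$ is a surjection.*

**Lemma 5.2.** *Every subobject of $FX$ has the form $FY$ with $Y\subseteq X$. We have $FY\subseteq FY'$ if and only if $\operatorname{At}(Y)\subseteq\operatorname{At}(Y')$. The functor $F$ induces an isomorphism $\operatorname{Up}(X)\cong\operatorname{Up}(FX)$.*

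*Proof.* The projection $B\times X\to X$ is a surjection. It induces a closed continuous surjection $m\colon FX\to\operatorname{At}(X)$, which sends $(P,x)$ to the image of $x$. By Lemma 4.4(1), the fibres of $m$ are the orbits. So the closed invariant subsets of $FX$ are the sets $m^{-1}(\operatorname{At}Y)=FY$. This proves the first two assertions.

By Lemma 4.5(1), $F$ reflects inclusions between upward subobjects. If $FY$ is upward, then $FY=F({\uparrow}Y)$. This proves the third. ∎

**Lemma 5.3.** *Let $(P_s)_{s\in S}$ be a family of atoms of $B$, and let $X=\coprod_sP_s$. Then $FX\cong T(P_s)_{s\in S}$, so $FX$ is trivially ordered. For every $Y$, the map*
$$F\colon\mathcal C(X,Y)\to\mathbf K^{\mathbb G}(FX,FY)$$
*is an order-isomorphism.*

*Proof.* Let $\iota_s\colon P_s\to X$ be the injections. Extend $s\mapsto(P_s,\iota_s)$ to a continuous map $\sigma\colon\beta S\to FX$. We show that the corresponding morphism
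$$\theta\colon T(P_s)_{s\in S}\to FX,\qquad\theta(u,g)=\sigma(u)g,$$
is invertible.

By Lemma 5.2, the image of $\theta$ is $FY$ for some $Y\subseteq X$. Every $\iota_s$ factors through $Y$, so $Y=X$. Hence $\theta$ is surjective.

It remains to show that $\theta(u,g)\le\theta(u',g')$ implies $(u,g)=(u',g')$. Suppose first that $u\ne u'$. Partition $S$ into $S'\in u$ and $S''\in u'$, and let $X=X'+X''$ be the corresponding decomposition. The sets $FX'$ and $FX''$ are closed and invariant, so $\theta(u,g)\in FX'$ and $\theta(u',g')\in FX''$. They are also disjoint and upward, which contradicts the inequality. Thus $u=u'$.

Let $b\colon X\to B$ have the inclusions $P_s\subseteq B$ as components. The continuous map $Fb\circ\sigma\colon\beta S\to\mathbb G_1$ sends $S$ into the closed set of identity arrows, and so it sends all of $\beta S$ there. By equivariance, $Fb(\theta(u,g))=g$. The inequality therefore gives $g\le g'$ in $FB$. Both $g$ and $g'$ map the same projective atom to the atom $p(\sigma(u))$, so $g=g'$ by Lemma 4.4(2).

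Thus $\theta$ is invertible. By Proposition 3.1(2), evaluation at the points $(P_s,\iota_s)$ identifies $\mathbf K^{\mathbb G}(FX,FY)$ with $\prod_s\mathcal C(P_s,Y)$. Under this identification, $F$ is the isomorphism $f\mapsto(f\iota_s)_s$ that defines the coproduct. ∎

**Theorem 5.4.** *The functor $F\colon\mathcal C\to\mathbf K^{\mathbb G}$ has a fully faithful left adjoint. It is an equivalence if and only if $\mathcal C$ is atomistic.*

*Proof.* Let $E\in\mathbf K^{\mathbb G}$. By Proposition 3.1 and Lemma 5.3, there is a surjection $q\colon FX\to E$ with $X$ a coproduct of atoms of $B$. Put $N=\operatorname{lker}q\subseteq F(X\times X)$.

By Lemma 5.2, $N$ is the image under $F$ of a subobject of $X\times X$. Let $R_0$ be the join of the atoms of that subobject, and let $R_1={\uparrow}R_0$ in $X\times X$. Then $FR_0=N$. Also $FR_1={\uparrow}N=N$, because $F(X\times X)$ is trivially ordered. By Lemmas 5.2 and 4.5(1), every $W\subseteq X\times X$ satisfies
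$$R_0\subseteq W\iff N\subseteq FW,\qquad\qquad W\subseteq R_1\iff FW\subseteq N.\tag{$*$}$$

Apply the second equivalence to $[\le_X]$ and to $R_1\circ R_1$, and in the ordinary case also to $R_1^{\mathrm{op}}$. Since $N$ is a congruence, it follows that $R_1$ is a congruence.

Let $R$ be the least congruence containing $R_0$. Then $R_0\subseteq R\subseteq R_1$, so $FR=N$. Put $LE=X/R$, with quotient map $r\colon X\to LE$. The surjections $q$ and $Fr$ have the same lax kernel. So there is an isomorphism $\eta\colon E\to FLE$ with $\eta q=Fr$.

For every $Y$, (F2), Lemma 5.3 and the first equivalence in $(*)$ give order-isomorphisms
$$\begin{aligned}\mathcal C(LE,Y)&\cong\{f\colon X\to Y\mid R_0\subseteq\operatorname{lker}f\}\\&\cong\{\varphi\colon FX\to FY\mid N\subseteq\operatorname{lker}\varphi\}\\&\cong\mathbf K^{\mathbb G}(E,FY).\end{aligned}$$
Their composite is $h\mapsto Fh\circ\eta$. Thus $F$ has a left adjoint $L$ with invertible unit, and so $L$ is fully faithful.

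Suppose that $\mathcal C$ is atomistic. By Lemma 5.2, $F$ is injective on subobjects. It preserves images and lax kernels, so it reflects surjections and embeddings, and hence isomorphisms. By the triangle identity, $F$ inverts the counit. So the counit is invertible and $F$ is an equivalence. The converse holds because $\mathbf K^{\mathbb G}$ is atomistic. ∎

## 6. Proofs of the main theorems

Proposition 3.1 shows that (a) implies (b) and (c) in Theorems A and C. If $\mathbb G$ has only identity arrows, then $\mathbf K^{\mathbb G}=\mathbf K/\mathbb G_0$ and the $T_o$ are subobjects of $1$. This gives one direction of the last assertion of Theorem C.

For the converses, we find a principal object covering $1$ and apply §5.

### One generator

Let $\mathcal C$ be a non-degenerate pretopos with enough weakly filtral objects and a generator $G$. By Lemmas 4.2 and 4.3, there is a projective atom $P$. Since $P$ is non-empty, there is a map $G\to P$. The map $G\to1$ is a surjection by Lemma 4.1(1). Hence $P\to1$ is a surjection.

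Take $B=P$. Then $\mathbb G(B)$ has one object, so it is a compact group $\Gamma=\operatorname{Aut}(P)$. Under condition (b) or (c) of Theorem A, $\mathcal C$ is atomistic by Lemma 4.5. So $\mathcal C\simeq\mathbf K^\Gamma$ by Theorem 5.4.

Theorem B follows from Proposition 5.1, Lemma 5.2 and Theorem 5.4. For its last sentence, a trivially ordered generator makes $\mathcal C$ atomistic, and conversely $\mathbf K^\Gamma$ has a trivially ordered generator.

In $\mathbf K^\Gamma$, the cover $\Gamma\to1$ splits only if $\Gamma$ is trivial. So $1$ is projective exactly when $\Gamma$ is trivial. If $1$ is a generator, there is a map $1\to P$. It is a surjective embedding, so $P\cong1$ and $\Gamma$ is trivial.

### A generating family

Assume condition (b) or (c) of Theorem C. Then $\mathcal C$ is atomistic by Lemma 4.5. For each $a\in\operatorname{At}(1)$, choose a projective atom $P_a$ covering $a$, and let $B=\coprod_aP_a$.

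The object $B$ is projective, so it is principal by (P). Its image in $1$ contains every atom, so $B\to1$ is a surjection. Theorem 5.4 gives $\mathcal C\simeq\mathbf K^{\mathbb G(B)}$.

### Subobjects of $1$

Suppose that $\mathcal C$ has enough order-filtral objects and a generating family of subobjects of $1$. These are trivially ordered, so $\mathcal C$ is atomistic.

Let $A\to a$ be a map of atoms, with $a\subseteq1$. There is a map $U\to A$ from a non-empty subobject $U$ of $1$. Then $U\subseteq a$, so $U=a$. The map $a\to A$ is a section of $A\to a$ and a surjection, hence invertible. By Lemma 4.3, $a$ is projective.

So $B=1$ is principal. Its groupoid has only identity arrows, and Theorem 5.4 gives $\mathcal C\simeq\mathbf K/\operatorname{At}(1)$.

### Uniqueness

Two compact groupoids are *Morita equivalent* if they are isomorphic to full subgroupoids $\mathbb L|_Z$ and $\mathbb L|_{Z'}$ of one compact groupoid $\mathbb L$, where $Z,Z'\subseteq\mathbb L_0$ are closed and each meets every isomorphism class. We show that $\mathbf K^{\mathbb G}\simeq\mathbf K^{\mathbb H}$ if and only if $\mathbb G$ and $\mathbb H$ are Morita equivalent.

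Given such a pair $\mathbb L,Z$, consider the trivially ordered object $B_Z=c^{-1}(Z)\subseteq\mathbb L_1$ of $\mathbf K^{\mathbb L}$, with $p=d$ and action by composition. It covers $1$. Its atoms are the $T_o$ with $o\in Z$, so it is principal.

For any $E\in\mathbf K^{\mathbb L}$, the space $\operatorname{At}(E)$ is the orbit space with the quotient topology. The map
$$B_Z\times_{\mathbb L_0}B_Z\to(\mathbb L|_Z)_1,\qquad(g,g')\mapsto g'g^{-1},$$
is a continuous surjection of compact Hausdorff spaces. Its fibre over $h\colon o\to o'$ is a single orbit, namely the graph of the map $T_o\to T_{o'}$ given by left multiplication by $h$. Hence $\mathbb G(B_Z)\cong\mathbb L|_Z$ as topological groupoids. Theorem 5.4 gives $\mathbf K^{\mathbb L}\simeq\mathbf K^{\mathbb L|_Z}$, which proves one direction.

Conversely, let $\mathcal C\simeq\mathbf K^{\mathbb G}\simeq\mathbf K^{\mathbb H}$. Apply the previous paragraph to each of $\mathbb G$ and $\mathbb H$, with $Z$ the whole space of objects. We obtain principal objects $B,B'$ of $\mathcal C$ that cover $1$ and satisfy $\mathbb G(B)\cong\mathbb G$ and $\mathbb G(B')\cong\mathbb H$.

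The object $B+B'$ is principal. Its groupoid restricts to $\mathbb G(B)$ and $\mathbb G(B')$ on the closed sets $\operatorname{At}(B)$ and $\operatorname{At}(B')$. Each of these sets maps onto $\operatorname{At}(1)$, so each meets every isomorphism class by Lemma 4.4(1). Thus $\mathbb G$ and $\mathbb H$ are Morita equivalent.

If $\mathbb G$ and $\mathbb H$ are groups, conjugation by an arrow between the two objects is an isomorphism of topological groups.

This proves Theorems A, B and C. The same arguments, read in the ordinary case, prove Theorem D. ∎

## 7. The hypotheses are needed

**Example 7.1 (the generator in Theorem A(b) must be trivially ordered).** Let $\mathcal C$ consist of the pairs $(E,r)$, where $E$ is a compact ordered space and $r\colon E\to E$ is continuous and monotone with $r^2=r\le\mathrm{id}$. Morphisms are the continuous monotone maps commuting with $r$. Finite weighted limits, images, finite unions, disjoint unions and quotients by congruences are computed as in $\mathbf{KOrd}$. So $\mathcal C$ is a non-degenerate pretopos, whose subobjects are the closed $r$-stable subsets.

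Let $G=\{0<1\}$, with $r$ constant at $0$. Evaluation at $1$ gives $\mathcal C(G,E)\cong E$. Similarly, a morphism $\beta S\times G\to E$ is the same as a continuous map $\beta S\times\{1\}\to E$. So the copowers of $G$ are the objects $\beta S\times G$, and $G$ is a generator.

The upward subobjects of $\beta S\times G$ are the sets $W\times G$ with $W\subseteq\beta S$ closed. So these copowers are order-filtral, and $\mathcal C$ has enough order-filtral objects.

However, the only atom of $G$ is $\{0\}$. So $\mathcal C$ is not atomistic, and it is not equivalent to any $\mathbf{KOrd}^{\mathbb G}$. Every atom of $\mathcal C$ is terminal and projective, so (P) holds. The group in Theorem B is trivial, and $F(E,r)=r(E)$.

**Example 7.2 (axiom (P) is independent of the others).** Let $\mathbb G_0=\mathbb N\cup\{\infty\}$ be the convergent sequence. Let $\mathbb G$ have a single non-identity arrow $\tau\colon\infty\to\infty$, isolated in $\mathbb G_1$. An object of $\mathbf K^{\mathbb G}$ is a space $E$ over $\mathbb G_0$ with a continuous monotone involution $\tau$ of $E_\infty$. Put
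$$\partial E=E_\infty\cap\overline{E\setminus E_\infty},$$
and let $\mathcal C$ be the full subcategory of those $E$ for which $\tau$ fixes $\partial E$ pointwise.

Every morphism $f\colon E\to E'$ maps $\partial E$ into $\partial E'$. If $f$ is surjective, it maps $\partial E$ onto $\partial E'$, because it is a closed map. It follows that $\mathcal C$ is closed under finite products, subobjects, surjective images and finite disjoint unions. So $\mathcal C$ is a pretopos with the same subobjects and surjections as $\mathbf K^{\mathbb G}$. It contains all the $T_o$, and they are projective.

Given a family $(o_s)_{s\in S}$, let $S'=\{s:o_s\ne\infty\}$ and $S''=S\setminus S'$. The coproduct of the $T_{o_s}$ in $\mathcal C$ is the trivially ordered space
$$\beta S'\ \sqcup\ (\beta S''\times T_\infty),$$
where $\tau$ acts trivially on the fibre of $\beta S'$ over $\infty$. Indeed, for $E\in\mathcal C$, the extension $\beta S'\to E$ of a family $e_s\in E_{o_s}$ sends that fibre into $\partial E$, so it is equivariant. The second summand has the required universal property by Proposition 3.1(2).

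The subobjects of this coproduct correspond to the closed subsets of $\beta S$. Hence the $T_o$ form a generating family of trivially ordered objects, and $\mathcal C$ has enough filtral and enough order-filtral objects.

But the projective object $\coprod_{n\in\mathbb N}T_n=\beta\mathbb N$ contains a one-point atom over $\infty$. The cover of this atom by $T_\infty$ does not split. So (P) fails, and by Proposition 3.1, $\mathcal C$ is not the category of actions of any compact groupoid. This example works in both the enriched and the ordinary case.

We do not classify the categories in which (P) fails. If $\mathcal C$ satisfies the other hypotheses of Theorem C(b) or C(c), Proposition 5.1 applied to each $P_a$ still gives coherent functors $\mathcal C\to\mathbf K^{\operatorname{Aut}(P_a)}$, for $a\in\operatorname{At}(1)$. They jointly reflect isomorphisms, because $\mathcal C$ is atomistic and every atom is covered by some $P_a$.
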